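\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbf{Q}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\ee{\mathbf{e}}

\title{\bf A'Campo's Formula for Embedded $\Q$-Resolutions by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mart\'{\i}n-Morales extended A'Campo's formula for the monodromy zeta function to resolutions whose total space has abelian quotient singularities. His proof rests on a theorem about nearby cycles of constructible complexes. We give a short proof without sheaves. Once the resolution is triangulated, the formula is the inclusion--exclusion principle for the open stars of the vertices lying over the origin.
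\end{abstract}

\section*{Introduction}

A few weighted blow-ups often do the work of a long sequence of ordinary ones, at the price of leaving abelian quotient singularities in the ambient space. The outcome is called an \emph{embedded $\Q$-resolution}. This note gives an elementary explanation of how the monodromy zeta function is read from it.

Let $M$ be the quotient of $\C^{n+1}$ by a finite abelian group and let $f:(M,0)\to(\C,0)$ be a non-constant analytic germ, with Milnor fiber $F$ and monodromy $h:F\to F$. Cohomology is singular cohomology with complex coefficients. The Lefschetz numbers of the monodromy are
$$
\Lambda(h^k):=\sum_{i\geq0}(-1)^i\tr H^i(h^k),\qquad k\geq 0,
$$
and its zeta function is
\begin{equation}\label{eq:zeta}
Z(t):=\prod_{i\geq0}\det\big(\id-tH^i(h)\big)^{(-1)^i}
=\exp\Big(-\sum_{k\geq1}\Lambda(h^k)\frac{t^k}{k}\Big).
\end{equation}
A'Campo~\cite{ACampo} expressed these invariants through an ordinary embedded resolution $\pi$. His formula reads
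$$
Z(t)=\prod_{m\geq1}(1-t^m)^{\chi(S_m)},
$$
where $S_m$ consists of the points of $\pi^{-1}(0)$ at which $f\circ\pi$ is the $m$-th power of a coordinate.

Gusein-Zade, Luengo and Melle-Hern\'andez~\cite{GLM} obtained a version for partial resolutions. The formula for embedded $\Q$-resolutions is due to Veys~\cite{Veys} for plane curves and to Mart\'{\i}n-Morales~\cite[Th.~2.8]{MM} in general. The proof in~\cite{MM} has two steps. First, the problem is localized by a theorem of Dimca~\cite[Th.~6.1.14]{Dimca}, extended to singular ambient spaces. Behind that theorem lie the nearby cycle functor on the derived category, its constructibility, its compatibility with proper direct images, and the computation of zeta functions of constructible complexes from their stalks; see~\cite[\S2]{Takeuchi} for a recent account. Second, the zeta function of a monomial on a quotient space is found by means of the Lefschetz fixed point theorem. Another approach to Milnor fibrations builds a global model by real oriented blow-up, and in the toroidal setting relies on the local triviality theorem of Nakayama and Ogus; see~\cite{PP}.

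Our aim is to prove the whole of \cite[Th.~2.8]{MM} with none of these tools, see Theorem~\ref{main}. An open subset $U$ of the resolution has Lefschetz numbers $\Lambda_k(U)$, defined by the deck transformation of an infinite cyclic cover. The function need not be a fibration on $U$, and $U$ need not be invariant under a geometric monodromy. We may therefore use the open stars $U_\sigma$ of a triangulation, and the Mayer--Vietoris sequence gives
$$
\Lambda(h^k)=\sum_{\sigma\subset\pi^{-1}(0)}(-1)^{\dim\sigma}\Lambda_k(U_\sigma).
$$
Each term is computed on a compact torus. The quotient singularities cause no extra work, because a torus modulo a finite subgroup is again a torus. Besides textbook algebraic topology we use only the Milnor fibration, the triangulability of analytic spaces and, for the characteristic polynomial, Milnor's bouquet theorem.

The ingredients are classical, and only the way they are combined is offered as new. Summing local contributions over $\pi^{-1}(0)$ is A'Campo's idea, and the tori appear in his real oriented blow-up. Viewing the monodromy as a deck transformation goes back at least to Milnor~\cite{MilnorCyclic} and underlies Deligne's definition of nearby cycles. Infinite cyclic covers around a normal crossing divisor in a manifold were studied by Gonz\'alez Villa, Libgober and Maxim~\cite{GVLM}. Good neighborhoods and Lemma~\ref{good} are adapted from Prill~\cite{Prill}, and open stars are a standard device in the theory of constructible sheaves~\cite[\S8.1]{KS}.

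Notation and the quoted results are collected in \S\ref{prelim}. The proof occupies \S\ref{proof}. In \S\ref{examples} we work out an example and comment on non-abelian groups.

\section{Preliminaries}\label{prelim}

Write $M=\C^{n+1}/\Gamma$, with $\Gamma$ a finite group of diagonal matrices, and put $H=f^{-1}(0)$. Germs are identified with small representatives.

\subsection{Embedded $\Q$-resolutions}

Let $\pi:X\to M$ be an embedded $\Q$-resolution of $(H,0)$ and set
$$
g:=f\circ\pi,\qquad D:=g^{-1}(0),\qquad E:=\pi^{-1}(0)\subset D.
$$
We use only the following parts of the definition in~\cite{MM}.
\begin{enumerate}
\item The analytic map $\pi$ is proper and restricts to an isomorphism $X\setminus D\to M\setminus H$.
\item Each $q\in D$ has a chart $(X,q)\cong(\C^{n+1}/G,0)$, with $G$ a finite group of diagonal matrices, in which $D=\{x_1\cdots x_r=0\}$ for some $r\geq1$.
\end{enumerate}
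In such a chart $g$ is a monomial times a unit $u$. The group $G$ multiplies $u$ by a character, which is trivial since $u(0)\neq0$. The roots of $u$ are thus invariant, and absorbing one into $x_1$ we get
\begin{equation}\label{eq:chart}
g=x_1^{m_1}\cdots x_r^{m_r},\qquad m_1,\dots,m_r\geq1.
\end{equation}

\begin{defi}
Let $\check E$ be the set of points $q\in E$ with $r=1$. The \emph{multiplicity} at $q\in\check E$ is $m(q):=m_1/\ell$, where $\ell$ is the order of the group of roots of unity through which $G$ acts on $x_1$.
\end{defi}

If $G$ is given as a product of cyclic groups $\mu_{d_i}$ acting on $x_1$ with weights $a_{i1}$, then $\ell=\lcm_i\big(d_i/\gcd(d_i,a_{i1})\big)$. So $m(q)$ is the multiplicity used in~\cite{MM}.

\subsection{Milnor tubes}

Embed $(M,0)$ in an affine space. For $0<\eta\ll\varepsilon\ll1$, the open set $W=\{x\in M : \|x\|<\varepsilon,\ |f(x)|<\eta\}$ is called a \emph{Milnor tube}. Part~(1) below is the existence of the Milnor fibration and its independence of $\varepsilon$ and $\eta$. It is what defines $F$ and $h$.

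\begin{theo}[Milnor~\cite{Milnor}, L\^e~\cite{Le}]\label{milnor}
\
\begin{enumerate}
\item The map $f:W\setminus H\to\{0<|z|<\eta\}$ is a locally trivial fibration. There are arbitrarily small Milnor tubes $W'\subset W$, and the inclusion $W'\setminus H\subset W\setminus H$ is a homotopy equivalence.
\item If $M=\C^{n+1}$ and $f$ has at most an isolated critical point, then $F$ is homotopy equivalent to a bouquet of $n$-spheres.
\end{enumerate}
\end{theo}

By the \emph{isolated case} we mean that the lift $\bar f$ of $f$ to $\C^{n+1}$ has at most an isolated critical point. This includes the case where $f$ defines a reduced hypersurface that is smooth off $0$. Indeed, $M$ is then smooth along $H\setminus\{0\}$, so the quotient map is unramified there once $\Gamma$ is chosen without reflections. In the isolated case $\Delta(t)$ denotes the characteristic polynomial of $h$ on the reduced cohomology $\widetilde H^n(F)$, and $\mu:=\deg\Delta(t)$.

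\subsection{Triangulations}

\begin{theo}[Giesecke~\cite{Giesecke}, \L ojasiewicz~\cite{Loj}]\label{triang}
A second countable complex analytic space has a locally finite triangulation in which finitely many prescribed closed analytic subsets are subcomplexes.
\end{theo}

Simplices are always open simplices. A \emph{stratum} is a complex manifold $S\subset E$ that is the difference of two closed analytic subsets of the compact space $E$. If both are subcomplexes, then
\begin{equation}\label{eq:chi}
\chi(S)=\sum_{\sigma\subset S}(-1)^{\dim\sigma}.
\end{equation}
Indeed, the sum is the Euler characteristic with compact supports, which equals $\chi(S)$ by Poincar\'e duality.

\section{Statement and Proof of the Formula}\label{proof}

\subsection{Lefschetz numbers of open sets}

Write $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. For $U\subset X$ open, consider the infinite cyclic cover of $U\setminus D$ and its deck transformation,
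$$
\widetilde U:=\Big\{(x,\theta)\in(U\setminus D)\times\R \ :\ \frac{g(x)}{|g(x)|}=\ee(\theta)\Big\},\qquad \tau(x,\theta):=(x,\theta-1).
$$
Put $\cH(U):=H^*(\widetilde U)$ and fix $k\geq0$. When $\cH(U)$ is finite-dimensional, we define $\Lambda_k(U)$ as the Lefschetz number of $\tau^k$ on it.

\begin{lemma}\label{incl}
Let $U_1,\dots,U_p$ be open sets and $U_I:=\bigcap_{i\in I}U_i$. If $\Lambda_k(U_I)$ is defined for all $I\neq\emptyset$, then so is $\Lambda_k(U_1\cup\dots\cup U_p)$, and it equals $\sum_{I\neq\emptyset}(-1)^{|I|-1}\Lambda_k(U_I)$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence of $\widetilde U_1\cup\widetilde U_2$ commutes with $\tau$, and the alternating sum of traces along an exact sequence is zero. This settles $p=2$. The general case follows by induction.
\end{proof}

For $U'\subset U$, the restriction $\cH(U)\to\cH(U')$ commutes with $\tau$. It is bijective if $U'\setminus D\subset U\setminus D$ is a homotopy equivalence, since homotopies lift to covers.

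\begin{defi}
An open neighborhood $U$ of a set $A\subset X$ is \emph{good} if $A$ has arbitrarily small open neighborhoods $U'\subset U$ for which $\cH(U)\to\cH(U')$ is bijective.
\end{defi}

\begin{lemma}\label{good}
If $U$ and $V$ are good neighborhoods of $A$, then $\cH(U)\cong\cH(V)$ as graded spaces with an action of $\tau$.
\end{lemma}

\begin{proof}
Apply the definition to $U$, to $V$, and to $U$ again, obtaining $V\supset U'\supset V'\supset U''$. In
$$
\cH(V)\longrightarrow\cH(U')\longrightarrow\cH(V')\longrightarrow\cH(U'')
$$
both composites of two consecutive arrows are bijective. Hence the middle arrow is bijective, and $\cH(U)\cong\cH(U')\cong\cH(V')\cong\cH(V)$.
\end{proof}

Let $W$ be a Milnor tube and $V=\pi^{-1}(W)$. Since $\pi$ is proper, preimages of small tubes are arbitrarily small neighborhoods of $E$. So $V$ is a good neighborhood of $E$, by Theorem~\ref{milnor}(1). The space $\widetilde V$ is the pull-back of the Milnor fibration to the universal cover of the punctured disc, and thus $x\mapsto(x,0)$ is a homotopy equivalence $F\to\widetilde V$. Transport once around the origin deforms this map into $x\mapsto(h(x),1)$, so $\tau$ corresponds to $h$. By Lemma~\ref{good},
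\begin{equation}\label{eq:global}
\cH(U)\cong H^*(F)\quad\text{and}\quad\Lambda_k(U)=\Lambda(h^k)
\end{equation}
for every good neighborhood $U$ of $E$.

\subsection{Open stars}

Triangulate $X$ so that $D$ and $E$ are subcomplexes. After a barycentric subdivision, every simplex whose vertices are in $E$ lies in $E$. Let $b_v$ be the barycentric coordinate of the vertex $v$. For a simplex $\sigma\subset E$, put
$$
U_v:=\{b_v>0\},\qquad U_\sigma:=\bigcap_{v\text{ vertex of }\sigma}U_v,\qquad N:=\bigcup_{v\in E}U_v .
$$

\begin{lemma}\label{stars}
The set $U_\sigma$ is a good neighborhood of each point $q\in\sigma$, and $N$ is a good neighborhood of $E$.
\end{lemma}

\begin{proof}
Let $(U,A)$ be either $(U_\sigma,\{q\})$ or $(N,E)$. Define a retraction $\rho:U\to A$ by $\rho(x)=q$ in the first case, and in the second by
$$
\rho(x)=\frac1{\beta(x)}\sum_{v\in E}b_v(x)\,v,\qquad \beta:=\sum_{v\in E}b_v .
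$$
In both cases $\rho(x)$ is in the closure of the simplex containing $x$. Hence, for $0<s\leq1$, the point
$$
\varphi_s(x):=s\,x+(1-s)\rho(x)
$$
lies in the same simplex as $x$. In particular $\varphi_s$ preserves $U\cap D$ and $U\setminus D$. Since $\rho\circ\varphi_s=\rho$, the map $\varphi_s$ is a homeomorphism, with inverse $y\mapsto(y-(1-s)\rho(y))/s$, from $U$ onto the open set
$$
\{b_v>(1-s)\,b_v(q)\text{ for all vertices $v$ of }\sigma\},\qquad\text{respectively}\qquad\{\beta>1-s\}.
$$
As a self-map of $U\setminus D$ it is homotopic to $\varphi_1=\id$, so the inclusion $\varphi_s(U)\setminus D\subset U\setminus D$ is a homotopy equivalence. Finally, $U$ is a finite union of simplices and $A$ is compact, so the neighborhoods $\varphi_s(U)$ of $A$ become arbitrarily small as $s\to0$.
\end{proof}

\subsection{Lefschetz numbers of a monomial}

\begin{lemma}\label{local}
Let $U$ be a good neighborhood of a point $q\in E$. Then $\Lambda_k(U)$ is defined. It equals $m(q)$ if $q\in\check E$ and $m(q)\mid k$, and it is zero otherwise.
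\end{lemma}

\begin{proof}
Take a chart as in~\eqref{eq:chart} and let $P\subset X$ be the image of a small open polydisc centered at $0$. The group $G$ acts by translations on the torus $(S^1)^r$ of the first $r$ coordinates. So $T:=(S^1)^r/G$ is a compact connected abelian Lie group of dimension $r$, that is, a torus. The map
$$
P\setminus D\longrightarrow T,\qquad [x]\longmapsto\big[(x_1/|x_1|,\dots,x_r/|x_r|)\big]
$$
is a homotopy equivalence, because the moduli $|x_1|,\dots,|x_r|$ and the remaining coordinates can be contracted linearly, which commutes with $G$. This holds for every small radius. Hence $P$ is good, and by Lemma~\ref{good} we may assume $U=P$.

The function $g/|g|$ comes from a non-trivial character of $T$. A non-zero vector of a lattice is a positive multiple of a member of some basis. Thus there are coordinates $(z_1,\dots,z_r):T\cong(S^1)^r$ in which this character is $z_1^c$, with $c\geq1$. The corresponding cover of $T$ is
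$$
\{(z,\theta): z_1^c=\ee(\theta)\}=\bigsqcup_{j\in\Z/c}\Big\{z_1=\ee\Big(\frac{\theta+j}{c}\Big)\Big\}\ \cong\ \Z/c\times\R\times(S^1)^{r-1},
$$
and $\tau$ acts by $(j,\theta,z_2,\dots,z_r)\mapsto(j+1,\theta-1,z_2,\dots,z_r)$. Therefore $\Lambda_k(P)=c\cdot\chi\big((S^1)^{r-1}\big)$ if $c\mid k$, and $\Lambda_k(P)=0$ otherwise. For $r\geq2$ this is always zero. For $r=1$ the coordinate of $T$ is $z_1=(x_1/|x_1|)^\ell$, so $c=m_1/\ell=m(q)$.
\end{proof}

\subsection{The formula of A'Campo and Mart\'{\i}n-Morales}

\begin{theo}\label{main}
Let $\pi:X\to M$ be an embedded $\Q$-resolution of the hypersurface defined by a non-constant analytic germ $f:(M,0)\to(\C,0)$. Let $\cS$ be a finite partition of $\check E$ into strata such that the multiplicity has a constant value $m_S$ on each $S\in\cS$.
\begin{enumerate}
\item For every $k\geq0$,
$$
\Lambda(h^k)=\sum_{S\in\cS,\ m_S\mid k}m_S\,\chi(S).\qquad\text{In particular,}\quad\chi(F)=\sum_{S\in\cS}m_S\,\chi(S).
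$$
\item The monodromy zeta function is $\displaystyle Z(t)=\prod_{S\in\cS}(1-t^{m_S})^{\chi(S)}$.
\item In the isolated case,
$$
\Delta(t)=\Big[\frac1{t-1}\prod_{S\in\cS}(t^{m_S}-1)^{\chi(S)}\Big]^{(-1)^n},\qquad
\mu=(-1)^n\Big[-1+\sum_{S\in\cS}m_S\,\chi(S)\Big].
$$
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Theorem~\ref{triang}, the triangulation above can be chosen so that the analytic sets defining the strata are subcomplexes as well. Each simplex of $E$ then lies in a stratum or is disjoint from $\check E$.

The set $N$ is the union of the finitely many $U_v$ with $v\in E$. A family of these has non-empty intersection exactly when its vertices span a simplex $\sigma\subset E$, and the intersection is then $U_\sigma$. By Lemma~\ref{stars}, formula~\eqref{eq:global} applies to $N$ and Lemma~\ref{local} applies to each $U_\sigma$. With Lemma~\ref{incl} we obtain
$$
\Lambda(h^k)=\Lambda_k(N)=\sum_{\sigma\subset E}(-1)^{\dim\sigma}\Lambda_k(U_\sigma)
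=\sum_{S\in\cS,\ m_S\mid k}m_S\sum_{\sigma\subset S}(-1)^{\dim\sigma}.
$$
The inner sum is $\chi(S)$ by~\eqref{eq:chi}. The case $k=0$ gives $\chi(F)$.

(2) By~\eqref{eq:zeta} and the first part,
$$
\log Z(t)=-\sum_{S\in\cS}\chi(S)\sum_{j\geq1}\frac{t^{jm_S}}{j}=\sum_{S\in\cS}\chi(S)\log(1-t^{m_S}).
$$

(3) The Milnor tubes $\bar W$ of the lift $\bar f$ are $\Gamma$-invariant, and so is its Milnor fiber $\bar F$. The cyclic cover attached to $V=\pi^{-1}(\bar W/\Gamma)$ is the quotient by $\Gamma$ of the one attached to $\bar W$. The cohomology of a finite quotient is the invariant part, so $\cH(V)\cong H^*(\bar F)^\Gamma$, compatibly with shrinking $\bar W$. Hence $V$ is a good neighborhood of $E$, and $H^*(F)\cong H^*(\bar F)^\Gamma$ by~\eqref{eq:global}. By Theorem~\ref{milnor}(2), the reduced cohomology of $F$ is concentrated in degree $n$. Thus
$$
\chi(F)=1+(-1)^n\mu,\qquad t^{\chi(F)}Z(1/t)=(t-1)\,\Delta(t)^{(-1)^n},
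$$
and the claim follows from the first two parts.
\end{proof}

\begin{remark}
In~\cite{MM} the fiber $E$ is the union of the exceptional components $E_i$. The set $\check E$ is partitioned into the strata $\check E_{i,j}=\check E_i\cap Q_j$, where $\check E_i$ is $E_i$ minus the other components of $D$ and $\{Q_j\}$ stratifies $X$ by its quotient singularities. For this partition $m_S=m_{i,j}$, and Theorem~\ref{main} is \cite[Th.~2.8]{MM}. The condition printed as $k\mid m_{i,j}$ in the arXiv version should read $m_{i,j}\mid k$, see Example~\ref{cusp}. Strata of equal multiplicity may be merged into singular pieces, by the usual additivity of $\chi$ in complex geometry~\cite[\S4.1]{Dimca}.
\end{remark}

\begin{remark}
The proof of the first two parts does not require $E$ to be a divisor, nor $M$ to be a quotient space. That the formula holds on more general ambient spaces was pointed out in~\cite[\S3]{MVV}.
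\end{remark}

\section{Examples and Non-Abelian Groups}\label{examples}

\begin{ex}\label{cusp}
Let $f=x^2+y^3$ on $\C^2$ and let $\pi$ be the blow-up with weights $(3,2)$. In its two charts, which are quotients by $\mu_3$ and $\mu_2$, one has $g=x^6(1+y^3)$ and $g=y^6(x^2+1)$. The origins of the charts have multiplicities $2$ and $3$. The rest of $\check E$ is a sphere with three punctures and has multiplicity $6$. Hence
$$
Z(t)=\frac{(1-t^2)(1-t^3)}{1-t^6},\qquad\Delta(t)=t^2-t+1.
$$
Here $\Lambda(h)=0$, whereas reversing the divisibility condition would give $2+3-6=-1$.
\end{ex}

\begin{remark}
The local groups enter only through Lemma~\ref{local}, where they have to act on $(S^1)^r$ by translations. This is so for any finite $G\subset GL(n+1,\C)$ that maps each hyperplane $\{x_i=0\}$, $i\leq r$, to itself. For such a group, choose $x_{r+1},\dots,x_{n+1}$ spanning an invariant complement to the span of $x_1,\dots,x_r$, and take for $P$ the image of a polydisc times an invariant ball. The proof is unchanged, so Theorem~\ref{main} holds with these charts too. In the counterexample of~\cite[\S5]{MM}, the binary dihedral group exchanges the two branches of $\{xy=0\}$.
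\end{remark}

\end{document}
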